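\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal L}

\begin{document}
\title[Optimal conditions for infinite divisibility]{Optimal conditions for infinite divisibility of stationary distributions of some generalized Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite divisibility of the law of $\int_0^{\infty-}c^{-N_{t-}}dL_t$, $c>1$, is decided for every bivariate L\'evy process $(N_t,L_t)$ with Poisson first component and L\'evy measure on at most three points. The essential case is that of a compound Poisson process with jumps $(1,0)$, $(0,1)$, $(1,b)$, where $b$ is real. Lindner and Sato (Math.\ Nachr.\ {\bf 284} (2011)) treated $b=c^{-k}$, $k\in\Z$, and their criterion consists of 149 inequalities in the hardest case. It is shown that two of these suffice and that both are needed. For general $c$ and $b$, a single inequality suffices outside an explicit list of fourteen arithmetical cases. Twelve of these require two inequalities and the other two require three. For L\'evy measures on four points, the first violated inequality can have arbitrarily large index.
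\end{abstract}
\maketitle

\section{Introduction}

Let $\{(N_t,L_t),t\ge0\}$ be a bivariate L\'evy process whose first component is a Poisson process, and let $c>1$. The solution of
\[
dV_t=-(1-c^{-1})V_{t-}\,dN_t+dL_t
\]
is a generalized Ornstein--Uhlenbeck process. Its stationary distribution is
\begin{equation}\label{mu}
\mu=\law\left(\int_0^{\infty-}c^{-N_{s-}}\,dL_s\right),
\end{equation}
provided that the integral converges (Lindner and Maller \cite{LM}). Independence of the two components makes $\mu$ infinitely divisible (see Kondo et al.\ \cite{KMS} for $c=e$). Dependence changes the picture: for $c=e$ every $e^{-1}$-decomposable law can then occur (Behme and Lindner \cite{BL}).

The basic dependent model is the compound Poisson process with normalized L\'evy measure
\begin{equation}\label{model}
p\,\dl_{(1,0)}+q\,\dl_{(0,1)}+r\,\dl_{(1,b)},
\end{equation}
where $b\ne0$, $p,q,r\ge0$, $p+q+r=1$ and $p+r>0$. For this model we write $\mu_b$ for the law \eqref{mu}. Lindner and Sato characterized infinite divisibility of $\mu_1$ in \cite{LS1}, and of $\mu^{(k)}=\mu_{c^{-k}}$, $k\in\Z$, in \cite{LS2}. The difficult range is $0<x<1$, where $x=r/p$. If $k<0$ and $c^j=3/2$ for an integer $j\ge|k|$, their criterion \cite[Theorem~6.3]{LS2} is a system of 149 inequalities. They showed that the first of these does not suffice, and left open how far the number can be lowered. We know of no later work that shortens this criterion or treats other values of $b$.

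In this paper we do both. The 149 inequalities turn out to be equivalent to the first two,
\begin{equation}\label{two}
2q^3+2x^3\ge3x^2,\qquad 6q^6+4q^9+4x^9\ge9x^4+6x^6 .
\end{equation}
This is one case of a criterion valid for all $b$ and $c$. After an elementary reduction we may take $b>0$ and $0<r<p$. Then $b$ and $c$ enter only through
\begin{align*}
\al&=\text{the least rational number among }c,\,c^2,\,c^3,\dots,\\
d&=\text{the least integer among }2b,\,2bc,\,2bc^2,\dots.
\end{align*}
We put $\al=\infty$ if no such rational number exists. If $d$ does not exist, $\mu_b$ is not infinitely divisible. If $d\le2$, the criterion is $q^d\ge x^2$. For $d\ge3$ it is expressed through the functions
\[
G_s(y)=\sum_{j\in\N\cap\{s,\,sc,\,sc^2,\dots\}}\frac{y^j}{j},\qquad s>0,\ |y|<1,
\]
and the inequalities
\begin{equation}
G_{dm}(q)\ge G_{2m}(-x),\qquad m\in\N. \tag{$I_m$}
\end{equation}
Our main result, Theorem~\ref{main}, determines for every pair $(\al,d)$ with $d\geq 3$ the smallest subsystem of the $(I_m)$ that is equivalent to infinite divisibility. It is $(I_1)$ alone, except for fourteen pairs, and it never has more than three members. For these fourteen pairs and one other, monotonicity reduces the proof to the signs of explicit elementary functions at finitely many points, which are listed in Table~\ref{tab}.

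As in \cite{LS1,LS2}, the starting point is a L\'evy--Khintchine formula with a signed measure. A law is called \emph{quasi-infinitely divisible} if its characteristic function is a quotient of two infinitely divisible ones. The difference of the two L\'evy measures is its \emph{quasi-L\'evy measure}. This difference and the difference of the Gaussian variances are determined by the law, and the law is infinitely divisible exactly when both are nonnegative. The notion was named in \cite{LS2} and developed by Lindner, Pan and Sato \cite{LPS}. Following \cite{LS2}, we write $ID$ for the infinitely divisible laws, $ID^0$ for the other quasi-infinitely divisible laws, and $ID^{00}$ for all remaining laws.

Section 2 reduces the problem to the system $(I_m)$. Section 3 gives comparison results for these inequalities and settles the case $d\le2$. Section 4 treats $d\ge3$. Section 5 covers all other L\'evy measures on three points, with drift and Gaussian part allowed, and shows what changes with four points. Symmetrizations are considered in Section 6.

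Throughout, $\N=\{1,2,\dots\}$ and $x=r/p$. If $\al<\infty$, we write $\al=A/B$ with coprime $A,B\in\N$ and put
\[
v(j)=\sup\{n\ge0: B^n\text{ divides }j\},\qquad j\in\N .
\]
Thus $v\equiv\infty$ if $B=1$. Results of \cite{LS2} are numbered as in its arXiv version.

\section{The quasi-L\'evy measure and its atoms}

Let $T$ be the first jump time of $\{N_t\}$ and $\rho=\law(L_T)$. Splitting the integral in \eqref{mu} at the jump times of $\{N_t\}$ gives
\begin{equation}\label{prod}
\wh\mu(z)=\wh\rho(z)\,\wh\mu(c^{-1}z)=\prod_{n=0}^\infty\wh\rho(c^{-n}z).
\end{equation}
In the model \eqref{model}, conditioning on the number of jumps before $T$ yields
\begin{equation}\label{rho}
\wh\rho(z)=\frac{p+re^{ibz}}{1-qe^{iz}} .
\end{equation}

The exponents $n\in\Z$ for which $c^n$ is rational form a group. Hence, for $j\in\N$ and $\al<\infty$, the integers among $j,jc,jc^2,\dots$ are the numbers $j\al^n$ with $0\le n\le v(j)$. For $\al=\infty$ the only one is $j$. In particular, at most one of $2,2c,2c^2,\dots$ is an odd integer, so that
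\begin{equation}\label{G2}
G_2(-x)\ge x^2/2-x^3/3>0,\qquad 0<x<1 .
\end{equation}

The first proposition adapts \cite[Theorem 4.1]{LS2} to general $b$.

\begin{prop}\label{basic}
{\rm(i)} If $pr=0$, then $\mu_b\in ID$. If $p=r$, then $\mu_b\in ID^{00}$.

{\rm(ii)} Replacing $(b,p,r)$ by $(-b,r,p)$ changes $\mu_b$ by a translation.

{\rm(iii)} Let $0<r<p$. Then $\mu_b$ is quasi-infinitely divisible without Gaussian part. Its quasi-L\'evy measure $\nu$ is discrete, with
\begin{equation}\label{nu}
\nu(\{y\})=\sum_{n=0}^\infty\nu_\rho(\{yc^n\}),\qquad
\nu_\rho=\sum_{j=1}^\infty\frac{q^j\dl_j-(-x)^j\dl_{jb}}{j}.
\end{equation}
If moreover $b<0$, then $\mu_b\in ID^0$.
\end{prop}

\begin{proof}
If $pr=0$, then $\rho$ is a Dirac measure or a translated geometric law. If $p=r$, then $\wh\mu_b(\pi/b)=0$. This gives (i), and (ii) follows from $p+re^{ibz}=e^{ibz}(r+pe^{-ibz})$.

For (iii), expand the logarithms of $1+xe^{ibz}$ and $1-qe^{iz}$ in \eqref{rho} to get $\wh\rho(z)=\exp\int(e^{izy}-1)\,\nu_\rho(dy)$. Since $\int|y|\,|\nu_\rho|(dy)<\infty$, we may sum the exponents in \eqref{prod}, which gives \eqref{nu}. If $b<0$, then $\nu(\{2b\})=-G_2(-x)<0$ by \eqref{G2}.
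\end{proof}

\emph{From here to the end of Section 4 we therefore assume $b>0$ and $0<r<p$.}

\begin{prop}\label{red}
If $d$ does not exist or $q=0$, then $\mu_b\in ID^0$. If $d$ exists, the following hold.

{\rm(i)} If $(I_m)$ is satisfied for all $m\in\N$, then $\mu_b\in ID$.

{\rm(ii)} Suppose that $\al=\infty$, or $\gcd(m,A)=1$, or $A\nmid dm$. Then
\[
\nu(\{2mb\})=G_{dm}(q)-G_{2m}(-x),
\]
so that $(I_m)$ is necessary for $\mu_b\in ID$.
\end{prop}

\begin{proof}
By \eqref{nu} we have $\nu(\{2mb\})=G_{2mb}(q)-G_{2m}(-x)$. Taking $m=1$ and using \eqref{G2} proves the first assertion.

Now write $d=2bc^h$ with an integer $h\ge0$. Clearly $G_{2mb}(q)\ge G_{dm}(q)$, so $(I_m)$ implies $\nu(\{2mb\})\ge0$. The negative atoms of $\nu_\rho$ lie in $2b\N$. Let $y>0$. If none of $y,yc,yc^2,\dots$ lies in $2b\N$, then $\nu(\{y\})\ge0$. Otherwise $\nu(\{y\})\ge\nu(\{2mb\})$, where $2mb$ is the first one that does. This proves (i).

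If $G_{2mb}(q)\ne G_{dm}(q)$, then $dmc^{-i}\in\N$ for some $i\in\{1,\dots,h\}$. Thus $\al<\infty$, $c^i=\al^n$ with $n\ge1$, and $A^n\mid dm$. If also $\gcd(m,A)=1$, then $A^n\mid d$. This makes $2bc^{h-i}=d\al^{-n}$ an integer, contrary to the minimality of $d$. Hence (ii) holds.
\end{proof}

Note that $(I_1)$ fails for $q=0$, by \eqref{G2}. In the proofs below we may thus assume $q>0$.

\section{General results on the inequalities for all $d$}

Suppose that $d$ exists, and introduce the variables
\[
\la=d/2,\qquad u=q^d,\qquad w=x^2,\qquad \theta=w/u .
\]
If $\al=\infty$, then $(I_m)$ says that $D_m(u,\theta):=1-\la\theta^m$ is nonnegative.

Let $\al<\infty$, and for $0\le v\le\infty$ put
\[
\Phi_v(y)=\sum_{n=0}^v\al^{-n}y^{\al^n},\qquad 0\le y\le1 .
\]
The number $2m\al^n$ is an even integer exactly when $n\le v(m)$. For $B\ge2$, set $\ep_m=v(2m)-v(m)$. This is $0$ or $1$; it is always $1$ if $B=2$ and always $0$ if $B$ is odd. Define
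\[
\Psi_m(y)=\Phi_{v(m)}(y)-\ep_m\,\al^{-v(m)-1}y^{\al^{v(m)+1}}\quad\text{if }B\ge2,
\]
and $\Psi_m=\Phi_\infty$ if $B=1$. Then
\[
dm\,G_{dm}(q)=\Phi_{v(dm)}(u^m),\qquad 2m\,G_{2m}(-x)=\Psi_m(w^m).
\]
Therefore $(I_m)$ is equivalent to $D_m(u,\theta)\ge0$, where
\[
D_m(u,\theta)=u^{-m}\big[\Phi_{v(dm)}(u^m)-\la\Psi_m(u^m\theta^m)\big].
\]
With $v=v(m)$, $g_0=1$ and $g_n=\al^{-n}u^{m(\al^n-1)}$, this reads
\begin{equation}\label{D}
D_m(u,\theta)=\sum_{n=0}^{v}(1-\la\theta^{m\al^n})g_n+\sum_{n=v+1}^{v(dm)}g_n+\ep_m\la\theta^{m\al^{v+1}}g_{v+1}.
\end{equation}
Only the first sum is present if $B=1$. We use \eqref{D} as the definition of $D_m$ for $0\le u\le1$, $\theta>0$, $u\theta\le1$.

\begin{lem}\label{mono}
{\rm(i)} $D_m(u,\theta)$ is strictly decreasing in $\theta$.

{\rm(ii)} If $\theta\le1$ and $\la\theta^m\le1$, then $D_m(u,\theta)\ge1-\la\theta^m$.

{\rm(iii)} Let $B\ge2$, $\theta\le1$ and $u\le u'\le1$. If $D_m(u,\theta)\ge0$, then $D_m(u',\theta)\ge0$.

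{\rm(iv)} Let $B\ge2$, $B\mid m$ and $d\ge3$. If $D_m(u,\theta)\ge0$, then $D_{\al m}(u,\theta)>0$.
\end{lem}

\begin{proof}
Assertions (i) and (ii) are trivial for $\al=\infty$. For $\al<\infty$, (i) follows from $y\Psi_m'(y)\ge y-y^\al>0$ on $(0,1)$ and from $D_m(0,\theta)=1-\la\theta^m$. Under the hypotheses of (ii), every term of \eqref{D} is nonnegative, and the first is $1-\la\theta^m$.

In (iii) we may assume $\la\theta^m>1$, by (ii). Then $u>0$. As a function of $u$, \eqref{D} is a finite sum of powers. Since $1-\la\theta^{m\al^n}$ is nondecreasing in $n$, every power with a negative coefficient is lower than every power with a positive coefficient. If $s$ is the largest exponent with a negative coefficient, each term of $u^{-s}D_m(u,\theta)$ is nondecreasing in $u$. This gives (iii).

For (iv), note that $v(\al j)=v(j)-1$ whenever $B\mid j$. Hence
\[
D_m=1-\la\theta^m+\al^{-1}u^{m(\al-1)}D_{\al m}.
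\]
If $\la\theta^m>1$, this forces $D_{\al m}>0$. Otherwise $\theta<1$ and $\la\theta^{\al m}<1$, and (ii) applies.
\end{proof}

Parts (i) and (iii) give two comparison rules, valid for $B\ge2$ and $\theta_0\le1$:
\begin{align}
D_l(u'',\theta_0)<0,\quad u\le u'',\quad D_l(u,\theta)\ge0\quad&\Longrightarrow\quad\theta<\theta_0,\label{ruleA}\\
D_m(u',\theta_0)\ge0,\quad u\ge u',\quad\theta<\theta_0\quad&\Longrightarrow\quad D_m(u,\theta)>0.\label{ruleB}
\end{align}

\begin{thm}\label{small}
Let $d\in\{1,2\}$. Then $\mu_b\in ID$ if and only if $q^d\ge(r/p)^2$.
\end{thm}

\begin{proof}
Here $\la\le1$. If $\theta\le1$, all $(I_m)$ hold by Lemma~\ref{mono}~(ii). Let $\theta>1$. Then $D_m\to-\infty$ as $m\to\infty$. This is clear for $\al=\infty$, and otherwise
\[
D_m\le\frac{\al}{\al-1}-\la(1-\al^{-1})\theta^m .
\]
Proposition~\ref{red}~(ii) applies to arbitrarily large $m$, so $\mu_b\notin ID$.
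\end{proof}

For $B\ge2$ we put
\[
S=\Phi_{v(d)}(1),\qquad \ka=S/\la .
\]

\begin{lem}\label{jensen}
Let $B\ge2$, and suppose that $\Psi_1(\vt)=\ka$ for some $\vt\in(0,1)$. Let $u>0$, $w=u\theta$ and $D_1(u,\theta)\ge0$. Then $\theta\le\vt$ and
\begin{equation}\label{J}
(w/\vt)^s\le\Phi_{v(d)}(u^s)/S,\qquad s\ge1 .
\end{equation}
Moreover, $D_m(u,\theta)>0$ for every $m$ with $\Phi_{v(m)}(\vt^m)<\ka$.
\end{lem}

\begin{proof}
From $\la\Psi_1(w)\le\Phi_{v(d)}(u)\le S$ we get $w\le\vt$. Since $\Psi_1(y)/y$ is nonincreasing, $\Psi_1(w)\ge\ka w/\vt$. Hence
\[
w/\vt\le\Phi_{v(d)}(u)/S\le u ,
\]
and $\theta\le\vt$. The middle term is a weighted mean of the numbers $u^{\al^n}$, so \eqref{J} follows from Jensen's inequality. Finally, if $\Phi_{v(m)}(\vt^m)<\ka$, then
\[
\la\Psi_m(w^m)\le\la(w/\vt)^m\Phi_{v(m)}(\vt^m)<\Phi_{v(d)}(u^m)\le\Phi_{v(dm)}(u^m).\qedhere
\]
\end{proof}

\section{Conditions for infinite divisibility for $d\ge3$}

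For $d\ge3$, define the set $K=K(\al,d)$ by
\begin{equation}\label{K}
K=\begin{cases}
\{1,2\}&\text{if }\al=\frac32,\ d\in\{3,5,6,8,10,12,16\},\\[2pt]
\{1,2\}&\text{if }(\al,d)\in\{(\frac52,3),(\frac52,4),(\frac72,4)\},\\[2pt]
\{1,3\}&\text{if }(\al,d)\in\{(\frac53,3),(\frac73,3)\},\\[2pt]
\{1,2,3\}&\text{if }(\al,d)=(\frac43,3),\\[2pt]
\{1,2,4\}&\text{if }(\al,d)=(\frac32,4),\\[2pt]
\{1\}&\text{in all other cases.}
\end{cases}
\end{equation}
All these pairs occur, for instance with $c=\al$ and $b=d/2$. Most of the work lies in the following proposition.

\begin{prop}\label{key}
Let $d\ge3$ and $u>0$. If $D_l(u,\theta)\ge0$ for all $l\in K$, then $D_m(u,\theta)>0$ for all $m\in\N\setminus K$.
\end{prop}

\begin{proof}
Since $\la>1$, Lemma~\ref{mono}~(ii) shows that
\begin{equation}\label{tail}
\la\theta^M<1\quad\Longrightarrow\quad D_m(u,\theta)>0\ \text{ for all }m\ge M .
\end{equation}
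If $\al=\infty$, then $D_1\ge0$ gives $\la\theta^2<1$, and we are done. For $\al<\infty$ we distinguish five cases. In the first four, $K=\{1\}$.

\smallskip
\emph{Case 1: $B=1$.} Write $\Phi=\Phi_\infty$ and $Q(y)=\Phi(y)/y$. Let $m\ge2$ and $0<y<1$. We have $\Phi'(y)=\sum_{n\ge0}y^{\al^n-1}\ge1$. Also $\al^{n+m-1}-1\ge m(\al^n-1)$, because $\al^{m-1}\ge m$. Hence
\[
\Phi'(y)\le m-1+\Phi'(y^m)\le m\Phi'(y^m).
\]
As $Q(y^m)<Q(y)$, it follows that
\[
y\,\Big(\log\frac{\Phi(y^m)}{\Phi(y)}\Big)'=\frac{m\Phi'(y^m)}{Q(y^m)}-\frac{\Phi'(y)}{Q(y)}>0 .
\]
Now $D_1\ge0$ means $\Phi(u)\ge\la\Phi(w)$, so $w<u$. Therefore
\[
\Phi(u^m)/\Phi(w^m)>\Phi(u)/\Phi(w)\ge\la,
\]
that is, $D_m>0$.

\smallskip
\emph{Case 2: $B\ge3$, except for $(\frac43,3)$, $(\frac53,3)$, $(\frac73,3)$.}
Here $\Psi_1(y)=y$. If $\ka<1$, Lemma~\ref{jensen} applies with $\vt=\ka$ and gives
\begin{equation}\label{nondiv}
\theta\le\ka,\qquad D_m(u,\theta)>0\ \text{ for all }m\ge2\text{ with }B\nmid m .
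\end{equation}
If even $\ka^{B-1}\le1/2$, the lemma also covers the multiples of $B$. Indeed, for $v=v(m)\ge1$ we have $m\ge B^v\ge1+v(B-1)$, and so
\[
\Phi_v(\ka^m)<(v+1)\ka^m\le(v+1)2^{-v}\ka\le\ka .
\]
Since $\ka\le2(v(d)+1)/d$ and $d\ge\max(3,B^{v(d)})$, we have $\ka\le2/3$, and hence $\ka^{B-1}\le1/2$, unless $d=B\in\{3,4,5\}$. The bound $\ka^{B-1}\le1/2$ also holds for $d=B=5$, where $\ka\le4/5$, and for $d=B=4$, $\al\ge7/4$, where $\ka\le11/14$. If $d=B=3$ and $\al\ge10/3$, then $\ka\le13/15$ and $\la\ka^3<1$, so \eqref{nondiv} and \eqref{tail} suffice.

There remain $(\frac83,3)$, with $\ka=11/12$, and $(\frac54,4)$, with $\ka=9/10$. For both, $\la\ka^{2B}<1$, so only $m=B$ is left. With $g_n$ as in \eqref{D} for $m=B$, we have
\[
D_B=1+g_1+g_2-\la u^{-B}(w^B+\al^{-1}w^A).
\]
Applying \eqref{J} with $s=B$ and $s=A$, we obtain
\[
D_B\ge1-\ka^{B-1}-(\ka^{B-1}+\ka^{A-1}-1)g_1+(1-\ka^{A-1})g_2 .
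\]
For $(\frac83,3)$ this is at least $0.159-0.385\cdot\frac38>0$. For $(\frac54,4)$ it is at least $0.271-0.309u+0.22u^{9/4}$. The latter exceeds $0.02$ for $u\le0.8$, and exceeds $-0.038+0.22\cdot0.8^3>0$ for $u\ge0.8$.

\smallskip
\emph{Case 3: $B=2$ and $\al\ge\frac52$, except for $(\frac52,3)$, $(\frac52,4)$, $(\frac72,4)$.}
We have
\[
D_1(1,\la^{-1/2})=S-h(\al,\la),\qquad h(\al,\la)=\la^{1/2}-\al^{-1}\la^{1-\al/2}.
\]
The function $h$ increases in both variables for $\al\ge2$, $\la\ge1$. Hence $S<h(\al,\la)$, by the following bounds:
\[
\begin{array}{lll}
d=3,\ \al\ge\frac72:&S=1,&h(\frac72,\frac32)>1.01;\\[3pt]
d=4,\ \al\ge\frac92:&S<\frac97,&h(\frac92,2)>1.32;\\[3pt]
d=5:&S=1,&h(\frac52,\frac52)>1.26;\\[3pt]
d=6,7:&S\le\frac75,&h(\frac52,3)>1.42;\\[3pt]
d\ge8:&S<\frac53,&h(\frac52,4)>1.71.
\end{array}
\]
By \eqref{ruleA} we get $\la\theta^2<1$, and \eqref{tail} applies.

\smallskip
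\emph{Case 4: $\al=\frac32$, $d\ge9$, $d\notin\{10,12,16\}$.}
Here $\ka\le5/21$. Indeed, $\ka=2/d$ for odd $d$, and $\ka=10/(3d)$ for $d\equiv2\pmod4$. For $d=20$ and $d=24$ the values are $19/90$ and $65/324$, and $\ka<6/28$ for $d\ge28$.

Since $\Psi_1(y)=y-\frac23y^{3/2}$ and $\Psi_1(0.42)>0.2385>5/21$, Lemma~\ref{jensen} applies with some $\vt<0.42$. We have $\ka/\vt=1-\frac23\vt^{1/2}>0.56$. On the other hand, $\Phi_{v(m)}(\vt^m)/\vt$ equals $\vt+\frac23\vt^2<0.54$ for $m=2$, and is at most $3\vt^2<0.54$ for $m\ge3$. So $D_m>0$ for all $m\ge2$.

\smallskip
\emph{Case 5: the fifteen remaining pairs.} These are $(\frac32,7)$ and the fourteen pairs with $K\neq\{1\}$. Put $l=\max K$. Each row of Table~\ref{tab} gives an interval $[u',u'']$, a number $\theta_0<1$, an integer $M$ and a set $R$ such that
\[
D_l(u'',\theta_0)<0,\qquad\la\theta_0^M<1,\qquad D_m(u',\theta_0)>0\ \text{ for }m\in R .
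\]
Each entry is checked by substitution in the finite sum \eqref{D}. For example, for $(\al,d)=(\frac32,3)$,
\begin{align*}
D_2&=1-\tfrac32\theta^2+(\tfrac23-\theta^3)u+\tfrac23\theta^{9/2}u^{5/2},\\
D_4&=1-\tfrac32\theta^4+(\tfrac23-\theta^6)u^2+(\tfrac49-\tfrac23\theta^9)u^5+\tfrac49\theta^{27/2}u^{19/2},\\
D_m&=1-\tfrac32\theta^m+\theta^{3m/2}u^{m/2}\qquad(m\text{ odd}).
\end{align*}

\begin{table}[tp]
\caption{Data for Case 5. Here $l=\max K$. The fifth column is an upper bound for $D_l(u'',\theta_0)$, and the last is a lower bound for $D_m(u',\theta_0)$ for all $m\in R$.}\label{tab}
\footnotesize
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{cc|l|l|l|r|l|l}
\al&d&[u',u'']&\theta_0&D_l<&M&R&D_m>\\ \hline
3/2&3&[0.9962,\,1]&0.9451&-0.0002&8&4,5,7&0.0002\\
&&[0.989,\,0.9962]&0.9437&-0.0001&7&4,5&0.0006\\
&&[0.975,\,0.989]&0.9412&-0.0003&7&4,5&0.001\\
&&[0.945,\,0.975]&0.9365&-0.0005&7&4,5&0.002\\
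&&[0.854,\,0.945]&0.927&-0.0002&6&4,5&0.0002\\
&&[0,\,0.854]&0.9036&-0.0007&4&\emptyset&\\ \hline
3/2&4&[0.9,\,1]&0.932&-0.02&10&5,7,8&0.02\\
&&[0.5,\,0.9]&0.9&-0.08&7&5&0.04\\
&&[0,\,0.5]&0.87&-0.1&5&\emptyset&\\ \hline
3/2&5,6&[0,\,1]&0.75&-0.05&4&\emptyset&\\ \hline
3/2&7&[0.8,\,1]&0.59&-0.007&3&2&0.01\\
&&[0,\,0.8]&0.53&-0.04&2&\emptyset&\\ \hline
3/2&8&[0.5,\,1]&0.72&-0.05&5&4&0.01\\
&&[0,\,0.5]&0.7&-0.9&4&\emptyset&\\ \hline
3/2&10,12,16&[0,\,1]&0.59&-0.1&4&\emptyset&\\ \hline
5/2&3&[0,\,1]&0.873&-0.003&3&\emptyset&\\ \hline
5/2&4&[0.75,\,1]&0.83&-0.03&4&3&0.02\\
&&[0,\,0.75]&0.79&-0.1&3&\emptyset&\\ \hline
7/2&4&[0.75,\,1]&0.8&-0.008&4&3&0.01\\
&&[0,\,0.75]&0.79&-0.2&3&\emptyset&\\ \hline
4/3&3&[0.86,\,1]&0.964&-0.002&12&5,6,7,9,10,11&0.008\\
&&[0.64,\,0.86]&0.946&-0.004&8&5,6,7&0.006\\
&&[0,\,0.64]&0.92&-0.005&5&\emptyset&\\ \hline
5/3&3&[0.85,\,1]&0.948&-0.007&8&2,4,6,7&0.01\\
&&[0.56,\,0.85]&0.92&-0.01&5&2,4&0.007\\
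&&[0.412,\,0.56]&0.888&-0.001&4&2&0.001\\ \hline
7/3&3&[0,\,1]&0.934&-0.008&6&\emptyset&
\end{array}
\]
\end{table}

Let $u\in[u',u'']$. Then $\theta<\theta_0$ by \eqref{ruleA}. Hence $D_m(u,\theta)>0$ for $m\ge M$ by \eqref{tail}, and for $m\in R$ by \eqref{ruleB}. Lemma~\ref{mono}~(iv) supplies further indices through the steps
\begin{gather*}
2\to3,\quad4\to6\to9\quad(\al=\tfrac32),\\
3\to4,\quad6\to8\quad(\al=\tfrac43),\qquad\quad 3\to5\quad(\al=\tfrac53).
\end{gather*}
This covers every $u\in(0,1]$ and every $m\notin K$, with two exceptions.

The first is $(\frac73,3)$ with $m=2,4,5$. Here $\ka=20/21<1$, and \eqref{nondiv} applies.

The second is $(\frac53,3)$ with $u<0.412$. The last row for this pair still gives $\theta<0.888$, so only $m=2$ remains. Put $y=u^{2/3}<5/9$. From $D_1=1+\frac35y-\frac32\theta\ge0$ we get
\[
D_2=1+\tfrac35y^2-\tfrac32\theta^2\ge1+\tfrac35y^2-\tfrac23(1+\tfrac35y)^2=\frac{(5-9y)(5-3y)}{75}>0 .\qedhere
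\]
\end{proof}

We can now give the classification.

\begin{thm}\label{main}
Let $c>1$ and $b>0$ be such that $d$ exists and $d\ge3$, and let $K$ be given by \eqref{K}.

{\rm(i)} For $0<r<p$, we have $\mu_b\in ID$ if and only if
\[
G_{dm}(q)\ge G_{2m}(-r/p)\qquad\text{for all }m\in K .
\]
Otherwise $\mu_b\in ID^0$.

{\rm(ii)} For each $l\in K$ there are $p,q,r$ with $0<r<p$ such that $(I_l)$ fails, while $(I_m)$ holds for every $m\in\N\setminus\{l\}$. Consequently, a subsystem of the $(I_m)$ characterizes infinite divisibility if and only if it contains all $(I_l)$, $l\in K$.
\end{thm}

\begin{proof}
Sufficiency in (i) follows from Propositions~\ref{key} and \ref{red}~(i). Necessity follows from Proposition~\ref{red}~(ii). Indeed, for $\al<\infty$ every $m\in K$ is coprime to $A$, except for $m=2$ and $(\al,d)=(\frac43,3)$, and there $A=4$ does not divide $dm=6$.

Let us prove (ii). Every $(u,\theta)\in(0,1)^2$ arises from parameters with $0<r<p$, namely
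\[
q=u^{1/d},\qquad x=\sqrt{u\theta},\qquad p=\frac{1-q}{1+x},\qquad r=xp .
\]
For $l=1$, take $\la^{-1}<\theta<\la^{-1/2}$. Then $D_1(0,\theta)<0$, so $(I_1)$ fails for small $u$. All other $(I_m)$ hold by \eqref{tail}.

Let $l>1$. We first find a point $(u,\theta_0)$ with $\theta_0<1$ at which $D_l<0$ and $D_j>0$ for all $j\in K\setminus\{l\}$. If $l=\max K$, take $u=1$ and $\theta_0$ from the first row for the pair in Table~\ref{tab}. Substitution in \eqref{D} gives $D_j(1,\theta_0)>0.02$ for the other $j\in K$. The only further cases have $l=2$, and we use
\[
\begin{array}{c|c|ccc}
(\al,d)&(u,\theta_0)&&&\\ \hline
(4/3,3)&(0.064,\,0.865)&D_1>0.002,&D_2<-0.002,&D_3>0.02,\\
(3/2,4)&(0.5,\,0.8)&D_1>0.7,&D_2<-0.1,&D_4>0.1.
\end{array}
\]
By continuity we may assume $0<u<1$ in every case.

Let $\theta^*\in(0,\theta_0)$ be the zero of $D_l(u,\cdot)$. Then $D_m(u,\theta^*)>0$ for all $m\ne l$, by Lemma~\ref{mono}~(i) if $m\in K$ and by Proposition~\ref{key} if $m\notin K$. By \eqref{tail}, all but finitely many of the functions $D_m(u,\cdot)$ are positive on the whole of $(0,\theta_0]$. So for $\theta$ slightly larger than $\theta^*$ we have $D_l(u,\theta)<0$ and $D_m(u,\theta)>0$ for all $m\ne l$.
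\end{proof}

\begin{cor}\label{cor149}
Let $k$ be a negative integer, let $c^j=3/2$ for an integer $j\ge|k|$, and let $0<r<p$. Then $\mu^{(k)}\in ID$ if and only if both inequalities \eqref{two} hold. Neither of the two follows from the other 148 inequalities of \cite[Theorem~6.3]{LS2}.
\end{cor}

\begin{proof}
Here $b=c^{|k|}$ and $(\al,d)=(\frac32,3)$. The inequalities of \cite{LS2} are $(I_1),\dots,(I_{149})$, and \eqref{two} is $(I_1)$, $(I_2)$ with denominators cleared.
\end{proof}

\noindent{\it Remark.} The other criteria of \cite{LS2} for $\mu^{(k)}$ are recovered as follows. If $k\ge0$, then $d\le2$, with $d=1$ exactly when $c^j=2$ for some $j\in\{1,\dots,k\}$. Theorem~\ref{small} then gives \cite[Theorem 5.3]{LS2} and the condition $r\le pq$ of \cite{LS1}. If $k<0$ and $d$ exists, then either $\al\in\N$, or $d=2\al$ is odd. The only such pair with $K\ne\{1\}$ is $(\frac32,3)$, and for the others $(I_1)$ is the inequality found in \cite[Theorem 6.3]{LS2}.

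\begin{cor}\label{four}
Let $d\ge3$. If $\nu$ is nonnegative at the four points $2b$, $4b$, $6b$, $8b$, then $\mu_b\in ID$.
\end{cor}

\begin{proof}
We have $K\subset\{1,2,3,4\}$, and Proposition~\ref{red}~(ii) applies to each $m\in K$.
\end{proof}

\section{Other driving processes}

Let $\{(N_t,L_t)\}$ now be any L\'evy process such that $\{N_t\}$ is Poisson, with parameter $a$, and the L\'evy measure is concentrated on at most three points. Write $L_t=X_t+Y_t$, where $Y_t$ is the sum of the jumps of $L$ at the jump times of $N$ up to time $t$. Then $\{X_t\}$ is a L\'evy process independent of $\{(N_t,Y_t)\}$, and
\[
\rho=\tau*\law(X_T),\qquad\text{where }\tau=\law(Y_T).
\]
By \cite[Theorem 30.1]{Sa}, $\law(X_T)$ is infinitely divisible with L\'evy measure
\[
H(dy)=\int_0^\infty t^{-1}e^{-at}P(X_t\in dy)\,dt,\qquad y\ne0 .
\]

We use two known results. The characteristic function of a discrete quasi-infinitely divisible law is bounded away from zero (Khartov \cite{Kh}). A discrete law whose characteristic function is bounded away from zero is quasi-infinitely divisible, with no Gaussian part and with a finite discrete quasi-L\'evy measure (Alexeev and Khartov \cite{AK}).

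\begin{thm}\label{all}
Let $\mu$ be given by \eqref{mu}.

{\rm(i)} If $\tau$ is a Dirac measure, then $\mu\in ID$.

{\rm(ii)} Suppose that $\tau$ has exactly two atoms $b_0,b_1$ and that $\{X_t/h\}$ is a Poisson process for some $h\ne0$. Then $\mu$ is the image of $\mu_b$, with $b=(b_1-b_0)/h$, under an invertible affine map.

{\rm(iii)} In all other cases $\mu\notin ID$.
\end{thm}

\begin{proof}
In (i), $\rho\in ID$. In (ii), the process $(N_t,(L_t-b_0N_t)/h)$ is of the form \eqref{model}, and $\int_0^{\infty-}c^{-N_{s-}}dN_s=c/(c-1)$.

In (iii), $\tau$ has at least two atoms. Let $\sigma$ be the law with $\wh\sigma(z)=\prod_{n\ge0}\wh\tau(c^{-n}z)$. It is non-degenerate and has bounded support, so neither $\sigma$ nor its symmetrization is in $ID$ \cite[Corollary 24.4]{Sa}. If $X=0$, then $\mu=\sigma$.

Otherwise $X$ has a Gaussian part or a nonzero drift, because at most one point of the L\'evy measure is left for its jumps. Then, for each $y$, we have $P(X_t=y)>0$ for at most countably many $t$. Thus $H$ has no atoms. Suppose that $\mu\in ID$, with L\'evy measure $\nu_\mu$. By \eqref{prod}, $\tau$ is quasi-infinitely divisible and
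\[
\nu_\mu-\nu_\mu(c\,\cdot)=\nu_\tau+H .
\]
By the results just quoted, $\nu_\tau$ is discrete and $\tau$ has no Gaussian part. So the discrete part $\nu_0$ of $\nu_\mu$ satisfies $\nu_0-\nu_0(c\,\cdot)=\nu_\tau$. Let $\sigma_0\in ID$ have L\'evy measure $\nu_0$ and no Gaussian part. Then
\[
|\wh\sigma_0(z)|=|\wh\tau(z)|\,|\wh\sigma_0(c^{-1}z)|,
\]
and iteration gives $|\wh\sigma_0|^2=|\wh\sigma|^2$. Hence the symmetrization of $\sigma$ is in $ID$, a contradiction.
\end{proof}

Together with Sections 2--4, this decides infinite divisibility for all such processes. With four points, no fixed initial part of the sequence $2b,4b,\dots$ can play the role that it has in Corollary~\ref{four}.

\begin{prop}
Let $c$ be transcendental and $M\ge2$ an integer. There is a compound Poisson process with jumps $(1,0)$, $(1,1)$, $(0,2)$, $(0,2M+2)$ such that $\mu\in ID^0$, while the quasi-L\'evy measure of $\mu$ is positive at every positive integer other than $2M$.
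\end{prop}

\begin{proof}
Choose $\eta\in(0,1)$ with $\eta^M<1/2<\eta^{M-1}$. Then $\eta^M>1/4$. Give the four jumps the probabilities $p$, $r$, $q_1$, $q_2$, where
\[
r=p/2,\qquad q_1=\eta/4,\qquad q_2=2\cdot4^{-M-1}.
\]
As in Section 2, $\rho$ has a quasi-L\'evy measure $\nu_\rho$ on $\N$, and that of $\mu$ is given by the first formula in \eqref{nu}. The two agree on $\N$, since $c$ is transcendental.

The measure $\nu_\rho$ is positive at odd integers, and
\[
\nu_\rho(\{2m\})=h_m-4^{-m}/(2m),
\]
where $h_m$ is the coefficient of $s^m$ in $-\log(1-q_1s-q_2s^{M+1})$. For $m\le M$ we have $m4^mh_m=\eta^m$, so the mass is positive for $m<M$ and negative for $m=M$. For $m=j(M+1)+i$ with $j\ge1$ and $0\le i\le M$, we have
\[
m4^mh_m\ge4^mq_1^iq_2^j=2^j\eta^i>1/2,
\]
so the mass is again positive.
\end{proof}

\section{Symmetrizations}

We return to the model \eqref{model}, and let $\mu_b^{\rm sym}$ be the law with characteristic function $|\wh\mu_b|^2$. It is in $ID$ if $pr=0$ and in $ID^{00}$ if $p=r$. For the other parameters, the argument of \cite[Theorem 7.4]{LS2} transfers our criteria.

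\begin{thm}
Let $b\ne0$, $p,r>0$ and $p\ne r$. Let $\mu^*$ be the law obtained from $\mu_b$ on replacing $(b,p,r)$ by $(|b|,\max(p,r),\min(p,r))$. Then $\mu_b^{\rm sym}\in ID$ if and only if $\mu^*\in ID$. Otherwise $\mu_b^{\rm sym}\in ID^0$.
\end{thm}

\begin{proof}
The replacement leaves $|p+re^{ibz}|$ unchanged, so $\mu_b$ and $\mu^*$ have the same symmetrization. By Proposition~\ref{basic}, the quasi-L\'evy measure $\nu^*$ of $\mu^*$ is concentrated on $(0,\infty)$. That of the symmetrization is $E\mapsto\nu^*(E)+\nu^*(-E)$, which is nonnegative exactly when $\nu^*$ is.
\end{proof}

In particular, for $c$ and $k$ as in Corollary~\ref{cor149} and for $p,r>0$, $p\neq r$, the symmetrization of $\mu^{(k)}$ is infinitely divisible if and only if \eqref{two} holds with $x=\min(r/p,p/r)$.

\begin{thebibliography}{9}
\bibitem{AK} I. Alexeev and A. Khartov, Spectral representations of characteristic functions of discrete probability laws, \emph{Bernoulli} {\bf29} (2023), 1392--1409.

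\bibitem{BL} A. Behme and A. Lindner, On exponential functionals of L\'evy processes, \emph{J. Theoret. Probab.} {\bf28} (2015), 681--720.

\bibitem{Kh} A. A. Khartov, A criterion of quasi-infinite divisibility for discrete laws, \emph{Statist. Probab. Lett.} {\bf185} (2022), 109436; arXiv:2112.03236.

\bibitem{KMS} H. Kondo, M. Maejima and K. Sato, Some properties of exponential integrals of L\'evy processes and examples, \emph{Electron. Comm. Probab.} {\bf11} (2006), 291--303.

\bibitem{LM} A. Lindner and R. Maller, L\'evy integrals and the stationarity of generalised Ornstein--Uhlenbeck processes, \emph{Stochastic Process. Appl.} {\bf115} (2005), 1701--1722.

\bibitem{LPS} A. Lindner, L. Pan and K. Sato, On quasi-infinitely divisible distributions, \emph{Trans. Amer. Math. Soc.} {\bf370} (2018), 8483--8520.

\bibitem{LS1} A. Lindner and K. Sato, Continuity properties and infinite divisibility of stationary distributions of some generalized Ornstein--Uhlenbeck processes, \emph{Ann. Probab.} {\bf37} (2009), 250--274.

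\bibitem{LS2} A. Lindner and K. Sato, Properties of stationary distributions of a sequence of generalized Ornstein--Uhlenbeck processes, \emph{Math. Nachr.} {\bf284} (2011), 2225--2248; arXiv:0909.4935.

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, Cambridge, 1999.
\end{thebibliography}
\end{document}
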